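\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathcal{P}_{N,(M_-,M_+)}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\title{\bf A series of soliton type and the general solution\\
of the monodromy preserving deformation $\PP$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give the general solution of Park's nonlinear $q$-difference system $\PP$ for all $N$, $M_-$ and $M_+$.
Almost every solution is a cross ratio of explicit series with factorized terms, and these series converge absolutely at every time.
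\end{abstract}

\section{Introduction}

The series
\begin{equation}
\mathcal{F}_{N,M}=\sum_{m_i\geq 0}\prod_{j=1}^N\frac{(a_j;q)_{|m|}}{(c_j;q)_{|m|}}\prod_{i=1}^M\frac{(b_i;q)_{m_i}}{(q;q)_{m_i}}y_i^{m_i}
\end{equation}
was introduced by Park \cite{P1}. In \cite{P2} she defined a nonlinear $q$-difference system $\PP$ and proved that, for specialized parameters, $\mathcal{P}_{N+1,(M,M)}$ has a particular solution written with $\mathcal{F}_{N,M-1}$. The family $\PP$ contains the $q$-Garnier system \cite{Sa}, Suzuki's system \cite{Su} and the systems of Kajiwara, Noumi and Yamada \cite{KNY}.

Our purpose is to give the general solution of $\PP$, for all $N,M_-,M_+$. We prove (Theorem \ref{main}) that almost every solution has the form
\begin{equation}\label{formula}
u_{j,i}^{\varepsilon_i}=\frac{T_i(\chi_j)}{\chi_j}\,\frac{T_i(\tau_{j-1})\,\tau_j}{\tau_{j-1}\,T_i(\tau_j)},
\end{equation}
where $T_i$ is the $i$-th time shift, $\chi_j$ is a monomial and $\tau_j$ is an explicit series. The series converges absolutely at every time, and no parameter has to be small. When $N$ divides $M_+-M_-$, as in Park's theorem, the constants in the series are free constants of integration.

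The closest earlier results are the following. Jimbo, Nagoya and Sakai \cite{JNS} expressed solutions of the $q$-Painlev\'e VI equation by sums of Nekrasov functions. Nagoya \cite{Na} extended their construction to rank $N$, in a setting which corresponds to $M_+=M_-$. Both papers assume the convergence of their series. For $q$-Painlev\'e VI, Roffelsen \cite{Ro} obtained expansions which converge for small time, and Desiraju and Roffelsen \cite{DR} constructed a tau function as a Fredholm determinant. For $q$-Painlev\'e III$_3$, Gavrylenko \cite{Ga} obtained such a determinant together with its factorized expansion. These three works concern rank two. To our knowledge, no convergent formula for the generic solution of $\PP$ was known for general $N$, even when $M_+=M_-$.

The works \cite{Ro,DR,Ga} cut the linear problem into hypergeometric pieces. We use the Gauss decomposition of the connection matrix instead. If the local exponents are ordered by modulus, its triangular factors tend to the identity at $0$ and at $\infty$ respectively. This is the reason for the convergence.

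In Section 2 we recall the system and translate it into a factorization problem. In Section 3 we define $\tau_j$ and prove its convergence. In Section 4 we solve the factorization problem by $\tau_j$ for connection matrices which we call simple. In Section 5 we show that almost all connection matrices are simple and obtain the main theorem.

Throughout, $0<|q|<1$, $(z;q)_\infty=\prod_{l\geq0}(1-q^lz)$ and $\theta(z;q)=(z;q)_\infty(q/z;q)_\infty$. We denote by $e_1,\dots,e_N$ the standard column vectors and by $(\ ,\ )$ the standard bilinear form.

\section{The deformation $\PP$ and its connection matrix}

Fix $N\geq2$, $M\geq1$ and signs $\varepsilon_1,\dots,\varepsilon_M$, of which $M_\pm$ are equal to $\pm1$. We put
\[
k=M_+-M_-,\quad g=\gcd(N,k),\quad N'=N/g,\quad k'=k/g,\quad Q=q^{N'}.
\]
The linear equation of \cite{P2} is
\begin{equation}\label{lax}
\begin{gathered}
\Psi(qz)=\Psi(z)A(z),\qquad A=X_1^{\varepsilon_1}\cdots X_M^{\varepsilon_M}D,\qquad D=\diag[d_1,\dots,d_N],\\
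X_i=\diag[u_{1,i},\dots,u_{N,i}]+\Lambda,\qquad \Lambda(z)=\sum_{j=1}^{N-1}e_j\,{}^te_{j+1}+z\,e_N\,{}^te_1,
\end{gathered}
\end{equation}
with $d_j,u_{j,i}\in\C^*$. The zero of $\det X_i$ is $t_i=(-1)^N\prod_ju_{j,i}$. In \cite{P2} the diagonal matrix stands on the left. Moving it to the right only permutes the $d_j$ cyclically and multiplies the $u_{j,i}$ by ratios of them.

Let $\one_i$ be the unit vectors of $\Z^M$ and $\one=\sum_i\one_i$. On functions of $n\in\Z^M$, let $T_i$ be the shift $n\mapsto n+\one_i$, and let $T=T_1\cdots T_M$. We put $\ell=\sum_i\varepsilon_in_i$ and $D_n=\Lambda(z)^{-\ell}D\Lambda(qz)^{\ell}$. The matrix $D_n$ is diagonal and independent of $z$.

\begin{defi}
A solution of $\PP$ is a family $u_{j,i}(n)$, $n\in\Z^M$, with $(-1)^N\prod_ju_{j,i}(n)=q^{-n_i}t_i$, such that the matrices $B_i=X_i^{\varepsilon_i}$ satisfy
\begin{equation}\label{system}
B_i\,T_i(B_l)=B_l\,T_l(B_i),\qquad D_nB_i(qz)=T(B_i)(z)\,D_{n+\one_i}.
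\end{equation}
We put $A_n=B_1\,T_1(B_2)\cdots(T_1\cdots T_{M-1})(B_M)\,D_n$. The matrix $A_0$, together with its factors, is called the initial value.
\end{defi}

The equations \eqref{system} imply the compatibility conditions
\begin{equation}\label{compat}
A_n(z)B_i(qz)=B_i(z)A_{n+\one_i}(z).
\end{equation}
The first equation of \eqref{system} is the birational exchange of factors in \cite[Proposition 2.1]{P2}, and the second moves a factor from one end of $A_n$ to the other. Hence each $T_i$ acts on the factors of $A_n$ by a birational map. The direction studied in \cite[Section 5]{P2} is $(T_{M-1}T_M)^{-1}$ with $\varepsilon_{M-1}=-\varepsilon_M$.

The value at $z=0$ of the matrix $A$ in \eqref{lax} is upper triangular. Its diagonal part $K=\diag[\kappa_1,\dots,\kappa_N]$, where $\kappa_j=d_j\prod_iu_{j,i}^{\varepsilon_i}$, satisfies
\begin{equation}\label{fuchs}
\det K=\det D\prod_i\bigl((-1)^Nt_i\bigr)^{\varepsilon_i}.
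\end{equation}
We call $D$, $K$, $\{t_i\}$, subject to \eqref{fuchs}, the parameters. The leading part of $A$ at $z=\infty$ is $L(z)=\Lambda^kD$. We define $\delta=\diag[\delta_1,\dots,\delta_N]$ by
\[
L(z)L(qz)\cdots L(q^{N'-1}z)=z^{k'}\delta .
\]
Then $\delta_a$ is a power of $q$ times the product of the $d_b$ with $b\equiv a \bmod g$. Comparing entries in $q^{k'}L(z)\delta=\delta L(Qz)$, we find
\begin{equation}\label{deltaratio}
\delta_a/\delta_b=q^{(b-a)/g}\qquad(a\equiv b \bmod g).
\end{equation}
If $N\mid k$, then $Q=q$ and $\delta=D$. We assume
\begin{gather}
t_i/t_l\notin q^{\Z}\ \ (i\neq l),\quad \kappa_a/\kappa_b\notin q^{\Z}\ \ (a\neq b),\quad \delta_a/\delta_b\notin q^{\Z}\ \ (a\not\equiv b \bmod g),\label{nonres}\\
|\kappa_a|\neq|\kappa_b|,\qquad|\delta_a|\neq|\delta_b|\qquad(a\neq b).\label{moduli}
\end{gather}
In view of \eqref{deltaratio}, these conditions hold for almost all $(d_j,u_{j,i})$, and \eqref{nonres} implies $\delta_a/\delta_b\notin Q^{\Z}$ for all $a\neq b$.

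We use the following classical fact \cite{Bi}. Let $C(z)$ be holomorphic and invertible at $0$, with eigenvalues $\kappa_j$ at $0$ which are distinct modulo $q^{\Z}$. Then every invertible $W(0)$ with $KW(0)=W(0)C(0)$ extends to a unique holomorphic germ with $KW(qz)=W(z)C(z)$, and this germ depends holomorphically on the data. The analogous statement holds at $\infty$.

Let $\mathcal I$ be the group of holomorphic germs at $\infty$ whose value at $\infty$ is lower unitriangular. It consists of the convergent series $1+\sum_{r\geq1}v_r\Lambda^{-r}$ with diagonal $v_r$. So it is normalized by $\Lambda$ and by diagonal matrices, and $X_i\in\Lambda\mathcal I$. There are solutions of
\begin{equation}\label{local}
KW(qz)=W(z)A(z),\qquad L(z)V(qz)=V(z)A(z),
\end{equation}
with $W(0)$ invertible and upper triangular, and with $V\in\mathcal I$. For $W$ this is the fact just quoted. For $V$, consider the map $V\mapsto L(z)V(qz)A(z)^{-1}$ of $\mathcal I$. By the same fact with base $Q$, its $N'$-th iterate has exactly one fixed point, which is therefore fixed by the map itself.

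The equations \eqref{local} continue $V$ and $W$ meromorphically to $\C^*$. We call $P=VW^{-1}$ the connection matrix of $A$. It is unique up to scaling of its columns.

\begin{defi}
A meromorphic matrix $P$ on $\C^*$ is admissible if
\begin{equation}\label{Peq}
L(z)P(qz)=P(z)K,
\end{equation}
$P$ is holomorphic and invertible outside $\bigcup_it_iq^{\Z}$, and at each point of $t_iq^{\Z}$ the matrix $P^{\varepsilon_i}$ is holomorphic and its determinant has a simple zero.

Given $n\in\Z^M$, we call the point $q^{-l}t_i$ outer if $l\geq n_i$ and inner if $l<n_i$. An $n$-factorization of $P$ is an expression $P=V_nW_n^{-1}$ by meromorphic matrices with the following properties.
\begin{itemize}
\item $W_n$ is holomorphic and invertible on $\C$ except at the outer points, and $W_n(0)$ is upper triangular.
\item $V_n$ is holomorphic and invertible on $\C^*$ except at the inner points, and $V_n\in\Lambda^{\ell}\mathcal I$.
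\end{itemize}
We denote the $j$-th diagonal entry of $W_n(0)$ by $\omega_j(n)$.
\end{defi}

The next proposition adapts the standard argument of \cite{Bi,JS,JR} to \eqref{lax}.

\begin{prop}\label{RH}
(i) An admissible $P$ has at most one $n$-factorization. If it has one for every $n$, then $B_i=W_n^{-1}W_{n+\one_i}$ defines a solution of $\PP$ whose initial value has connection matrix $P$, and
\begin{equation}\label{uomega}
u_{j,i}^{\varepsilon_i}=T_i(\omega_j)/\omega_j .
\end{equation}
(ii) Every solution arises in this way from the connection matrix of its initial value.
\end{prop}

\begin{proof}
(i) For two $n$-factorizations, $W_n^{-1}W_n'=V_n^{-1}V_n'$ is entire, upper triangular at $0$ and lower unitriangular at $\infty$. Hence it equals $1$.

The matrix $B_i=W_n^{-1}W_{n+\one_i}=V_n^{-1}V_{n+\one_i}$ is holomorphic and invertible on $\C$ except at $q^{-n_i}t_i$. Near that point it equals $V_n^{-1}PW_{n+\one_i}$, where the first and last factors are holomorphic and invertible. So $B_i^{\varepsilon_i}$ is entire and its determinant vanishes at $q^{-n_i}t_i$. It lies in $\Lambda\mathcal I$ and is upper triangular at $0$, so it is the sum of $\Lambda$ and a constant diagonal matrix. Putting $z=0$ gives \eqref{uomega}.

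The first equation of \eqref{system} is clear. By \eqref{Peq} and the uniqueness,
\begin{equation}\label{simil}
W_{n+\one}(z)=KW_n(qz)D_n^{-1},\qquad V_{n+\one}(z)=L(z)V_n(qz)D_n^{-1}.
\end{equation}
This gives the second equation of \eqref{system}, and also \eqref{local} for $A_0$, $V_0$, $W_0$.

(ii) Multiply $V$ and $W$ on the right by the product of the $B_i^{\pm1}$ along a lattice path from $0$ to $n$, and call the results $V_n$ and $W_n$. They have the required form at $\infty$ and at $0$. By \eqref{compat} they satisfy \eqref{local} with $A_n$ in place of $A$. Iterating these equations, we see that $W_n^{\pm1}$ can be singular only at outer points and $V_n^{\pm1}$ only at inner points.

The equation \eqref{Peq} follows from \eqref{local}. For large $r$, the only singular factor of
\[
P(z)=V(z)A(z)A(qz)\cdots A(q^{r-1}z)W(q^rz)^{-1}K^{-r}
\]
at $z=t_i$ is $X_i(z)^{\varepsilon_i}$. Hence $P$ is admissible.
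\end{proof}

\begin{rem}\label{exist}
Since the $T_i$ are birational, almost every initial value can be continued along every lattice path. The proof of (ii) then gives all $n$-factorizations. So almost every initial value extends to a solution on $\Z^M$. The condition \eqref{moduli} has not been used so far.
\end{rem}

\section{The series $\tau_j$ as an extension of soliton solutions}

In this section we define the series and prove that it converges. Let $\pi,\pi'$ be the permutations for which $\hat\delta_{\pi(a)}=\delta_a$ and $\hat\kappa_{\pi'(a)}=\kappa_a$ satisfy
\begin{equation}\label{order}
|\hat\delta_1|>\dots>|\hat\delta_N|,\qquad|\hat\kappa_1|>\dots>|\hat\kappa_N| .
\end{equation}
Put $M_j=N'M_-+jk'$ for $0\leq j\leq N$. This number is positive for $0<j<N$. Let $s_{0,r}$ $(1\leq r\leq M_0)$ be the numbers $q^{-l}t_i$ with $\varepsilon_i=-1$ and $0\leq l<N'$. Let $s_{N,r}$ $(1\leq r\leq M_N)$ be the corresponding numbers with $\varepsilon_i=1$.

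\begin{defi}\label{const}
A set of constants consists of numbers $s_{j,r},\xi_{j,r}\in\C^*$ $(0<j<N,\ 1\leq r\leq M_j)$ such that the spirals $s_{j,r}Q^{\Z}$ $(0\leq j\leq N)$ are mutually disjoint and
\begin{equation}\label{balance}
\prod_r(-s_{j,r})=\frac{\hat\kappa_j^{N'}}{\hat\delta_j}\prod_r(-s_{j-1,r})\qquad(1\leq j\leq N).
\end{equation}
We put $S_j=\bigcup_rs_{j,r}Q^{\Z}$ and $S=S_1\cup\dots\cup S_{N-1}$.
\end{defi}

The product of the $N$ relations \eqref{balance} holds automatically by \eqref{fuchs}. For $n\in\Z^M$ and $0<j<N$ we put
\[
E_0=\prod_{\varepsilon_i=-1}(q^{n_i}z/t_i;q)_\infty,\quad
E_j=\prod_r(z/s_{j,r};Q)_\infty,\quad
E_N=\prod_{\varepsilon_i=1}(q^{n_i}z/t_i;q)_\infty .
\]
To a point $s=s_{j,r}Q^l$ of $S$ we attach the number
\begin{equation}\label{rho}
\rho(s)=s\,\xi_{j,r}\,(\hat\kappa_{j+1}/\hat\kappa_j)^{N'l},
\end{equation}
and a root $\alpha_s=e_{b(s)}-e_{a(s)}$ and a weight $w(s)$ given by
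\begin{equation}\label{weight}
\begin{aligned}
\alpha_s&=e_{j+1}-e_j,& w(s)&=\frac{\rho(s)E_j(s)^2}{E_{j-1}(s)E_{j+1}(s)}&&\text{if }E_j(s)\neq0,\\
\alpha_s&=e_j-e_{j+1},& w(s)&=\frac{E_{j-1}(s)E_{j+1}(s)}{\rho(s)E_j'(s)^2}&&\text{if }E_j(s)=0.
\end{aligned}
\end{equation}
The two cases are $l\geq1$ and $l\leq0$. We also put
\begin{align*}
\mu_1&=-\sum_{\varepsilon_i=-1}n_i,& h_1&=\prod_{\varepsilon_i=-1}(-t_i)^{n_i}q^{-n_i(n_i-1)/2},\\
\mu_N&=\sum_{\varepsilon_i=1}n_i,& h_N&=\prod_{\varepsilon_i=1}(-t_i)^{-n_i}q^{n_i(n_i-1)/2},
\end{align*}
and $\mu_c=0$, $h_c=1$ for $1<c<N$. For $0\leq j\leq N$ let
\[
\beta^{(j)}=\sum_{a>j}e_{\pi'(a)},\qquad
\gamma^{(j)}=\sum_{a=1}^N\Bigl\lceil\frac{a-j+\ell}{N}\Bigr\rceil e_{\pi(a)},\qquad
\nu^{(j)}=\gamma^{(j)}-\beta^{(j)}-\mu .
\]
The components of $\nu^{(j)}$ have sum zero.

\begin{defi}
Fix a total order $\prec$ on $S$ with $S_1\prec\dots\prec S_{N-1}$. For a finite set $F\subset S$ and $\beta\in\Z^N$, put $\alpha_F=\sum_{s\in F}\alpha_s$ and
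\begin{equation}\label{Z}
Z_\beta(F)=\prod_{s\in F}w(s)(-s)^{(\alpha_s,\beta)}\prod_{\substack{s,s'\in F\\ s\prec s'}}(s-s')^{(\alpha_s,\alpha_{s'})}.
\end{equation}
We define
\begin{equation}\label{tau}
\tau_j(n)=\sum_{F:\ \alpha_F=\nu^{(j)}}Z_{\beta^{(j)}}(F)\qquad(0\leq j\leq N).
\end{equation}
\end{defi}

The order inside each $S_j$ is irrelevant, since the exponents there are $\pm2$. For $\nu=\sum_im_i(e_{i+1}-e_i)$ put $\sigma_c(\nu)=(-1)^{m_1+\dots+m_{c-2}}$, so that $\sigma_1=\sigma_2=1$. For $1\leq j\leq N$ write
\begin{equation}\label{j0}
j-\ell=j_0-Np,\qquad 1\leq j_0\leq N,\quad p\in\Z .
\end{equation}
The monomial in \eqref{formula} is
\begin{equation}\label{chi}
\chi_j(n)=(-1)^{\beta^{(j)}_c}\,\sigma_c(\nu^{(j)})\,\sigma_{\pi'(j)}(\nu^{(j-1)})\,h_c^{-1},\qquad c=\pi(j_0).
\end{equation}

\begin{rem}
The expression \eqref{Z} has the form of a term in a soliton tau function of the $N$-component KP hierarchy \cite{DJKM}. For $N=2$, let $F_\pm$ be the parts of $F$ belonging to the two cases of \eqref{weight}, and let $\Delta$ be the difference product. Then
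\[
Z_0(F)=\frac{\Delta(F_+)^2\Delta(F_-)^2}{\prod_{s\in F_+,\,s'\in F_-}(s-s')^2}\prod_{s\in F}w(s).
\]
\end{rem}

Choose $R>0$ such that the union $\Gamma$ of the circles $|z|=R|Q|^l$ $(l\in\Z)$ does not meet $S_0\cup\dots\cup S_N$. For an integer $p$ we put
\[
\varphi_c(z)=\max(1,|z|)^{\mu_c-p},\qquad
\bar w(s)=\Bigl|\frac{w(s)}{s}\Bigr|\,\frac{\varphi_{a(s)}(s)}{\varphi_{b(s)}(s)} .
\]
The number $\bar w(s)$ does not depend on $p$.

\begin{prop}\label{conv}
Fix $n\in\Z^M$, $p\in\Z$ and $\beta\in\{0,1\}^N$. Then $\sum_{s\in S}\bar w(s)<\infty$, and there is a constant $C$ with the following properties.

(i) If $\beta+\mu+\alpha_F\in\{p,p+1\}^N$, then $|Z_\beta(F)|\leq\prod_{s\in F}C\bar w(s)$.

(ii) If $\beta+\mu+\alpha_F+e_c\in\{p,p+1\}^N$ and $z\in\Gamma$, then
\[
\varphi_c(z)\Bigl|z^{\beta_c}Z_\beta(F)\prod_{s\in F}(z-s)^{(\alpha_s,e_c)}\Bigr|\leq\prod_{s\in F}C\bar w(s).
\]
In particular every $\tau_j(n)$ converges absolutely, and locally uniformly in the parameters and constants.
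\end{prop}

\begin{proof}
Let $n=0$ and $s=s_{j,r}Q^l$. As $l\to+\infty$ we have $w(s)/\rho(s)\to1$, so $\bar w(s)$ decays geometrically by \eqref{order} and \eqref{rho}. For $l<0$, the relations $E_i(z)=E_i(Qz)\prod_r(1-z/s_{i,r})$ give
\[
\frac{w(s)/s}{w(Qs)/(Qs)}=\Bigl(\frac{\hat\kappa_{j+1}}{\hat\kappa_j}\Bigr)^{N'}
\frac{\prod_r(1-s/s_{j-1,r})\prod_r(1-s/s_{j+1,r})}{\prod_r(1-s/s_{j,r})^2}.
\]
By \eqref{balance} and $M_{j-1}+M_{j+1}=2M_j$, this tends to $\hat\delta_{j+1}/\hat\delta_j$ as $l\to-\infty$. Hence $\bar w$ is summable. For general $n$, the function $E_{c-1}/E_c$ is multiplied by a rational function which equals $1$ at $0$, behaves as $h_cz^{\mu_c}$ at $\infty$, and has no zero or pole on $S$. So $\bar w$ changes by a bounded factor.

We prove (i) and (ii) together. Let $x_1,\dots,x_m$ be the points of $F$, together with $z$ in case (ii), arranged so that $|x_1|\leq\dots\leq|x_m|$. Put $\alpha_z=e_c$. We replace each difference $|x-x'|$ by $\max(|x|,|x'|)$. This costs at most a factor $C^{|F|}$. Indeed, the sum
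\[
\sum_{s'\in S\setminus\{s\}}\Bigl|\log\frac{|s-s'|}{\max(|s|,|s'|)}\Bigr|
\]
is finite and invariant under $s\mapsto Qs$, and $|z-s|/\max(|z|,|s|)$ lies between two positive constants on $\Gamma\times S$.

Put $v_r=\beta+\alpha_{x_1}+\dots+\alpha_{x_r}$, $v_r'=v_r+\mu-(p,\dots,p)$ and
\[
\mathcal E(v)=\tfrac12\sum_a(v,e_a)\bigl((v,e_a)-1\bigr).
\]
The function $\mathcal E$ is nonnegative on $\Z^N$ and vanishes on $\{0,1\}^N$. The difference $\mathcal E(v+\alpha)-\mathcal E(v)$ equals $(\alpha,v)+1$ if $\alpha$ is a root, and $(\alpha,v)$ if $\alpha=e_c$. Therefore, after the replacement, the left-hand side of (i) or (ii) equals $\exp(\Sigma_-+\Sigma_+)\prod_{s\in F}\bar w(s)$, where
\[
\Sigma_-=\sum_r\lambda_r^-\bigl(\mathcal E(v_r)-\mathcal E(v_{r-1})\bigr),\qquad
\Sigma_+=\sum_r\lambda_r^+\bigl(\mathcal E(v'_r)-\mathcal E(v'_{r-1})\bigr),
\]
with $\lambda_r^-=\min(\log|x_r|,0)$ and $\lambda_r^+=\max(\log|x_r|,0)$. The hypotheses give $\mathcal E(v_0)=\mathcal E(v'_m)=0$. Summing by parts, we obtain
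\begin{align*}
\Sigma_-&=\lambda_m^-\mathcal E(v_m)-\sum_{r=1}^{m-1}(\lambda^-_{r+1}-\lambda^-_r)\mathcal E(v_r)\leq0,\\
\Sigma_+&=-\lambda_1^+\mathcal E(v'_0)-\sum_{r=1}^{m-1}(\lambda^+_{r+1}-\lambda^+_r)\mathcal E(v'_r)\leq0 .
\end{align*}
This proves (i) and (ii). The components of $\gamma^{(j)}$ differ by at most $1$, so \eqref{tau} is dominated by $\prod_{s\in S}(1+C\bar w(s))<\infty$. All the bounds are locally uniform.
\end{proof}

\section{A factorization derived from $\tau_j$}

In this section we construct the $n$-factorizations from the series. For an admissible $P$, define $\hat P$ by $\hat P_{\pi(a),\pi'(b)}=P_{a,b}$. Let $\Delta_j$ be the leading principal minor of $\hat P$ of size $j$, and put
\[
\Theta_0(z)=\prod_{\varepsilon_i=-1}\theta(z/t_i;q),\qquad\Theta_j=\Theta_0\Delta_j\quad(1\leq j\leq N).
\]
The poles of $P$ are simple, with residues of rank one. Hence the product of $\Theta_0$ with any minor of $\hat P$ is holomorphic on $\C^*$.

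\begin{defi}
We call $P$ simple if $\Theta_0\Theta_1\cdots\Theta_N$ has only simple zeros on $\C^*$.
\end{defi}

A simple $P$ has a Gauss decomposition
\[
\hat P=U_-HU_+,\qquad H=\diag[H_1,\dots,H_N],\quad H_j=\Theta_j/\Theta_{j-1},
\]
where $U_-$ is lower and $U_+$ is upper unitriangular. Let $\mathbf r_j$ be the $j$-th row of $U_+$, and $\mathbf c_j$ the $j$-th column of $U_-$.

\begin{prop}\label{gauss}
Let $P$ be simple. After a scaling of the columns of $P$, there is a set of constants with the following properties.

(i) $\Theta_j=\prod_r\theta(z/s_{j,r};Q)$ for $0\leq j\leq N$.

(ii) For $0<j<N$, the vectors $\mathbf r_j$ and $\mathbf c_j$ have at most simple poles, all in $S_j$, and $\Res_{z=s}\mathbf r_j=\rho(s)\,\mathbf r_{j+1}(s)$ for $s\in S_j$.

(iii) Along $\Gamma$, we have $U_+\to1$ as $z\to0$ and $U_-\to1$ as $z\to\infty$.
\end{prop}

\begin{proof}
Iterating \eqref{Peq} gives $z^{k'}\hat\delta\hat P(Qz)=\hat P(z)\hat K^{N'}$, where $\hat\delta=\diag[\hat\delta_j]$ and $\hat K=\diag[\hat\kappa_j]$. By the uniqueness of the Gauss decomposition,
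\begin{equation}\label{quasi}
\begin{gathered}
U_-(Qz)=\hat\delta^{-1}U_-(z)\hat\delta,\qquad U_+(Qz)=\hat K^{-N'}U_+(z)\hat K^{N'},\\
H_j(Qz)=z^{-k'}\hat\kappa_j^{N'}\hat\delta_j^{-1}H_j(z).
\end{gathered}
\end{equation}
Thus $\Theta_j$ is a theta function with $M_j$ zeros modulo $Q^{\Z}$. For $0<j<N$, Abel's theorem lets us choose representatives $s_{j,r}$ of the zeros which satisfy \eqref{balance}. The relation for $j=N$ then follows from \eqref{fuchs}. The two sides of (i) have the same zeros and the same multiplier. So they agree up to constant factors, which we remove by scaling the columns.

The entries of $\mathbf r_j$ and $\mathbf c_j$ are minors of size $j$ divided by $\Delta_j$. This gives the statement on poles, and then (iii) follows from \eqref{quasi} and \eqref{order}.

Let $s\in S_j$. The $(j+1)$-th row $\sum_{c\leq j+1}(U_-)_{j+1,c}H_c\mathbf r_c$ of $\hat P$ is holomorphic at $s$. So are its terms with $c<j$, and so is the function $f=(U_-)_{j+1,j}H_j$. Therefore
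\[
f(s)\Res_{z=s}\mathbf r_j+\mathbf r_{j+1}(s)\Res_{z=s}H_{j+1}=0 .
\]
The second term is not zero. Hence $\Res_{z=s}\mathbf r_j=\rho(s)\mathbf r_{j+1}(s)$, where $\rho(s)=\Res_{z=s}(U_+)_{j,j+1}\neq0$. By \eqref{quasi}, this function $\rho$ has the form \eqref{rho}.
\end{proof}

\begin{prop}\label{free}
If $N\mid k$, every set of constants comes from a simple $P$.
\end{prop}

\begin{proof}
Here $Q=q$ and $L=z^{k'}D$. Define $\Theta_j$ by Proposition \ref{gauss} (i). If $\lambda\notin q^{\Z}$, a linear combination of the functions $\theta(z/(\lambda s_{j,r});q)/\theta(z/s_{j,r};q)$ satisfies $f(qz)=\lambda f(z)$, and its residues at the points $s_{j,r}$ can be prescribed arbitrarily.

By \eqref{nonres} we can therefore define $\mathbf r_j$ and $\mathbf c_j$ by descending induction on $j$, so that \eqref{quasi} holds, their poles are simple and lie in $S_j$, and at $s=s_{j,r}$
\[
\Res_{z=s}\mathbf r_j=\rho(s)\,\mathbf r_{j+1}(s),\qquad
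\Res_{z=s}\mathbf c_j=-\frac{\Res_{z=s}H_{j+1}}{\rho(s)H_j'(s)}\,\mathbf c_{j+1}(s).
\]
Put $\hat P=\sum_jH_j\mathbf c_j\mathbf r_j$. Then \eqref{Peq} holds. At $s_{j,r}$ the simple poles of the $j$-th and $(j+1)$-th terms cancel, so $\hat P$ is holomorphic on $S$. Its determinant is $\Theta_N/\Theta_0$, and $U_\pm$ are holomorphic on $S_0\cup S_N$. Hence $P$ is admissible and simple.
\end{proof}

\begin{thm}\label{fact}
Let $P$ be simple and scaled as in Proposition \ref{gauss}, and let $n\in\Z^M$. Then $P$ has an $n$-factorization if and only if $\tau_j(n)\neq0$ for all $j$. In that case
\begin{equation}\label{omegatau}
\omega_j(n)=\chi_j(n)\,\frac{\tau_{j-1}(n)}{\tau_j(n)}\qquad(1\leq j\leq N).
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1. Residue conditions.}
Let $p\in\Z$. Consider a meromorphic vector $y$ on $\C^*$ whose component $y_c$ has at most simple poles, at the points $s\in S$ with $a(s)=c$, and which satisfies
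\begin{equation}\label{drhp}
\Res_{z=s}y_{a(s)}=w(s)\,y_{b(s)}(s)\quad(s\in S),\qquad\sup_{\Gamma}\varphi_c|y_c|<\infty .
\end{equation}
This is a discrete Riemann--Hilbert problem in the sense of \cite{Bo}. Put $G=\diag[E_{c-1}/E_c]$ and $x=Gy$, and define a vector $\psi$ by
\[
\psi_a=(U_+^{-1}x)_{\pi'(a)},\qquad\text{so that}\qquad(P\psi)_a=(U_-HGy)_{\pi(a)} .
\]

Let $s\in S_i$ with $0<i<N$. In both cases of \eqref{weight}, the components $x_c$ with $c\neq i$ are holomorphic at $s$, and $x_i$ has at most a simple pole, with residue $\rho(s)x_{i+1}(s)$. Multiply $x$ and $U_+$ on the left by $1-\frac{\rho(s)}{z-s}e_i\,{}^te_{i+1}$. By Proposition \ref{gauss} (ii), both become holomorphic at $s$. Hence $\psi$ is holomorphic at $s$.

The outer points are the zeros of $E_0E_N$. The matrix $HG$ is holomorphic at these points, and $HG=\diag[h_cz^{\mu_c}](1+O(1/z))$ at $\infty$. Proposition \ref{gauss} (iii) and the maximum principle now give the following. The vector $\psi$ is holomorphic on $\C$ except at the outer points, and $z^{-p}P\psi$ is holomorphic on $\C^*\cup\{\infty\}$ except at the inner points. Moreover, with limits taken along $\Gamma$ and with $c=\pi(a)$,
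\begin{equation}\label{limits}
\psi_a(0)=\lim_{z\to0}y_{\pi'(a)},\qquad
(z^{-p}P\psi)_a(\infty)=h_c\lim_{z\to\infty}z^{\mu_c-p}y_c .
\end{equation}

{\it Step 2. A series solution.}
Fix $1\leq j\leq N$ and take $j_0,p$ from \eqref{j0}. Put $\beta=\beta^{(j)}$, $\gamma=\gamma^{(j-1)}$ and $\nu[c]=\gamma-\beta-\mu-e_c$. The component $\gamma_{\pi(a)}$ equals $p$ for $a<j_0$ and $p+1$ for $a\geq j_0$. We define
\[
y_c(z)=\sigma_c(\nu[c])\,(-z)^{\beta_c}\sum_{F:\ \alpha_F=\nu[c]}Z_\beta(F)\prod_{s\in F}(z-s)^{(\alpha_s,e_c)} .
\]
By Proposition \ref{conv} (ii), $\varphi_cy_c$ is bounded on $\Gamma$ and the series converges uniformly on each circle of $\Gamma$. By the maximum principle it defines a meromorphic function, whose values and residues may be computed term by term.

Let $s\in S_i\setminus F$, $a=a(s)$ and $b=b(s)$. From \eqref{Z},
\[
Z_\beta(F\cup\{s\})=(-1)^{|F\cap S_{i-1}|}\,w(s)(-s)^{\beta_b-\beta_a}Z_\beta(F)\prod_{s'\in F}(s-s')^{(\alpha_{s'},e_b-e_a)} .
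\]
We have $\alpha_{F\cup\{s\}}=\nu[a]$ exactly when $\alpha_F=\nu[b]$. In that case $\sigma_a(\nu[a])\sigma_b(\nu[b])=(-1)^{|F\cap S_{i-1}|}$, because $\{a,b\}=\{i,i+1\}$. So the residue at $s$ of the term $F\cup\{s\}$ of $y_a$ is $w(s)$ times the value at $s$ of the term $F$ of $y_b$. The terms of $y_b$ whose index set contains $s$ vanish at $s$. This proves \eqref{drhp}.

We pass to the limits along $\Gamma$ by dominated convergence. As $z\to0$,
\[
y_c\to0\quad\text{if }\beta_c=1,\qquad y_{\pi'(j)}\to\sigma_{\pi'(j)}(\nu^{(j-1)})\,\tau_{j-1},
\]
since $\beta+e_{\pi'(j)}=\beta^{(j-1)}$. Each term of $z^{\mu_c-p}y_c$ has degree $\gamma_c-p-1$, and $\gamma-e_{\pi(j_0)}=\gamma^{(j)}$. So, as $z\to\infty$,
\[
z^{\mu_c-p}y_c\to
\begin{cases}0&\text{if }\gamma_c=p,\\ (-1)^{\beta_c}\sigma_c(\nu^{(j)})\,\tau_j&\text{if }c=\pi(j_0).\end{cases}
\]
Let $\psi^{(j)}$ be the vector attached to $\sigma_{\pi'(j)}(\nu^{(j-1)})\,y$ in Step 1. With the convention $e_{a+N}=z^{-1}e_a$, we have $\Lambda e_a=e_{a-1}$ and $z^pe_{j_0}=e_{j-\ell}$. Hence \eqref{limits} gives
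\begin{equation}\label{flags}
\begin{aligned}
\psi^{(j)}(0)&\in\tau_{j-1}e_j+\C e_1+\dots+\C e_{j-1},\\
(\Lambda^{-\ell}P\psi^{(j)})(\infty)&\in\chi_j^{-1}\tau_je_j+\C e_{j+1}+\dots+\C e_N .
\end{aligned}
\end{equation}

{\it Step 3. Existence of the factorization.}
Suppose that no $\tau_j$ vanishes. Let $W_n$ be the matrix with columns $\chi_j\psi^{(j)}/\tau_j$, and put $V_n=PW_n$. By \eqref{flags}, $V_n\in\Lambda^{\ell}\mathcal I$, and $W_n(0)$ is upper triangular with diagonal entries \eqref{omegatau}. We have
\[
\frac{E_N}{E_0}\det W_n=\pm\frac{\Theta_0/E_0}{\Theta_N/E_N}\det V_n .
\]
The left-hand side is holomorphic on $\C$ except at the outer points. The right-hand side is holomorphic at those points and has a nonzero limit at $\infty$. So both sides are a nonzero constant, and $W_n$, $V_n$ are invertible where required.

{\it Step 4. Nonvanishing of $\tau_j$.}
Suppose that an $n$-factorization exists. For every $\psi$ as in Step 1, the vector $W_n^{-1}\psi=V_n^{-1}P\psi$ is entire. For $\psi^{(j)}$ it is constant by \eqref{flags}, and its $j$-th component gives $\omega_j\tau_j=\chi_j\tau_{j-1}$. It is therefore enough to show $\tau_N\neq0$. Note that $\beta^{(N)}=0$. We take $j_0,p$ from \eqref{j0} with $j=N$.

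We first reduce to the case $\mu=\gamma^{(N)}$. Take $s_*\in S_i$ with $0<i<N$, and multiply $E_i$ by $(z-s_*)^{\pm1}$ so that $s_*$ passes to the other case of \eqref{weight}. This has the effect
\[
\mu\mapsto\mu+\alpha_{s_*},\quad\alpha_{s_*}\mapsto-\alpha_{s_*},\quad w(s_*)\mapsto w(s_*)^{-1},\quad w(s)\mapsto w(s)(s-s_*)^{(\alpha_s,\alpha_{s_*})}
\]
for $s\neq s_*$, where $\mu$ is read as the exponent of $HG$ at $\infty$. The summability of $\bar w$ is preserved. So is Step 1, up to nonzero factors in the first formula of \eqref{limits}. The new value of $Z_0$ on the symmetric difference of $F$ and $\{s_*\}$ is the old value of $(-1)^{|F\cap S_{i+1}|}Z_0(F)/w(s_*)$, and this sign depends only on $\alpha_F$. So $\tau_N$ is multiplied by a nonzero number. Each root $\pm(e_{i+1}-e_i)$ occurs infinitely often. After finitely many such changes we thus have $\mu=\gamma^{(N)}$ and $\tau_N=\sum_{\alpha_F=0}Z_0(F)$.

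Put $\mathcal K(s,s')=w(s')/(s-s')$ if $b(s)=a(s')$, and $\mathcal K(s,s')=0$ otherwise. After permuting rows and columns, the submatrix $\mathcal K_F$ splits into $N$ Cauchy blocks, and these are all square exactly when $\alpha_F=0$. By Cauchy's formula, $\det(-\mathcal K_F)$ is $\pm Z_0(F)$ if $\alpha_F=0$, and is $0$ otherwise. To find the sign, regard the points and weights as independent variables, group the points into pairs with opposite roots, and let each pair merge. Both $\det(-\mathcal K_F)$ and $Z_0(F)$ are then asymptotic to the product of $w(s)w(s')/(s-s')^2$ over the pairs. So the sign is $+$, and $\tau_N$ is the Fredholm series of $\det(1-\mathcal K)$.

Now $\mu_c-p\in\{0,1\}$, so $\varphi_c(z)/\varphi_c(s')\leq\max(1,|z/s'|)$. For $c=a(s')$ and $z\in\Gamma\cup S$ with $z\neq s'$, it follows that
\begin{equation}\label{kernel}
\frac{\varphi_c(z)}{\varphi_{b(s')}(s')}\Bigl|\frac{w(s')}{z-s'}\Bigr|\leq C\bar w(s').
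\end{equation}
Thus $\mathcal K$ is conjugate to a bounded kernel on the finite measure space $(S,\bar w)$. If $\tau_N=0$, Fredholm's theorem gives a nonzero $f$ with $f=\mathcal Kf$ and with $\varphi_{b(s)}(s)f(s)$ bounded. By \eqref{kernel},
\[
y_c(z)=\sum_{a(s)=c}\frac{w(s)f(s)}{z-s}
\]
is a nonzero solution of \eqref{drhp}. If $c=\pi(a)$ with $a\leq j_0$, then $\mu_c=p$, and $y_c\to0$ as $z\to\infty$ along $\Gamma$. By \eqref{limits}, $\Lambda^{-\ell}P\psi=O(1/z)$. So the entire vector $V_n^{-1}P\psi$ is zero. This contradicts $y\neq0$.
\end{proof}

\section{The general solution of $\PP$}

It remains to show that simplicity is a generic property.

\begin{prop}\label{generic}
The initial values $(d_j,u_{j,i})\in(\C^*)^{N+NM}$ which satisfy \eqref{nonres}, \eqref{moduli} and have a simple connection matrix form an open set whose complement has measure zero.
\end{prop}

\begin{proof}
We drop \eqref{moduli} and prove the statement for each fixed pair of permutations $\pi,\pi'$. The set $\Omega$ defined by \eqref{nonres} is connected, and $\Theta_0\cdots\Theta_N$ depends holomorphically on the point of $\Omega$. In a holomorphic family of theta functions, the existence of a multiple zero is an analytic condition, by the proper mapping theorem for the projection along $\C^*/Q^{\Z}$. The same holds for the existence of a common zero of two such functions. So it suffices to find one point of $\Omega$ with a simple connection matrix.

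Let $J$ be the antidiagonal permutation matrix. The automorphism $Y\mapsto J\,{}^tY^{-1}J$ sends $\Lambda$ to $\Lambda^{-1}$. It carries \eqref{lax} and \eqref{local} to equations of the same form with all signs $\varepsilon_i$ reversed. By Jacobi's formula for the minors of an inverse, it exchanges $\Theta_j$ and $\Theta_{N-j}$ up to constants, when $\pi,\pi'$ are conjugated by $J$. We may therefore assume $k\geq0$.

Fix a point of $\Omega$ which extends to a solution (Remark \ref{exist}). If $k=0$, choose it with $\kappa_b/d_a\notin q^{\Z}$ for all $a,b$. Let $P_*$ be its connection matrix. From now on $D$ and the $t_i$ with $\varepsilon_i=-1$ are fixed.

Let $\mathcal M$ be the set of triples $(K,\{v_i,v_i'\},P)$ of the following kind. The matrix $K$ is diagonal and invertible, with $\kappa_b/d_a\notin q^{\Z}$ if $k=0$. The matrix $P$ is a meromorphic solution of \eqref{Peq} with at most simple poles, all in $S_0$. For $\varepsilon_i=-1$, its residue at $t_i$ is $v_i\,{}^tv_i'$, where $v_i,v_i'\in\C^N$.

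Such a $P$ is determined by its first $g$ rows. Their entries are subject only to
\[
z^{k'}\delta_aP_{a,b}(Qz)=\kappa_b^{N'}P_{a,b}(z)
\]
and to prescribed principal parts. They are meromorphic sections of line bundles of degree $k'$ on $\C^*/Q^{\Z}$, and these bundles are nontrivial if $k'=0$. By the Riemann--Roch theorem, $\mathcal M$ is an affine bundle over the space of $(K,\{v_i,v_i'\})$. So it is a connected manifold. We show that it contains a simple $P$.

{\it The case $k=0$.} Choose $s_{j,r}$ $(1\leq j\leq N)$ generically, define $K$ by \eqref{balance}, and apply Proposition \ref{free}. Its proof does not use \eqref{order}.

{\it The case $k>0$, without poles.} The holomorphic solutions of \eqref{Peq} form a vector bundle over the space of $K$. We claim that for a generic member $P^0$, the product $\Delta_1\cdots\Delta_N$ has only simple zeros, none in $S_0$. It is enough to realize each of the finitely many conditions separately.

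A holomorphic vector $f$ with $L(z)f(qz)=\kappa f(z)$ is given by
\[
f_a=\prod_{r=1}^{k'}\theta(z/z_{a,r};Q),\qquad\prod_r(-z_{a,r})=\kappa^{N'}/\delta_a\qquad(1\leq a\leq g).
\]
Its other components are monomial multiples of $f_a(q^{-l}z)$, $0<l<N'$. For generic $\kappa$ and $z_{a,r}$, the spirals $z_{a,r}q^{\Z}$ are distinct and avoid any given finite set of spirals. For $k'=1$ this uses \eqref{nonres}. So we can arrange that $f_1\cdots f_N$ has only simple zeros, none in $S_0$.

Let $\zeta$ be a primitive $N'$-th root of unity. Choose distinct numbers $x_a\in\C^*$ $(a\in\Z/N\Z)$ with $x_{a+k}=\zeta x_a$. The vector $(x_a^{b-1}f_a)_a$ satisfies the equation for $f$ with $\zeta^{b-1}\kappa$ in place of $\kappa$. Relabelling $x_a$ and $f_a$ by $\pi$, we may thus take $\hat P_{a,b}=x_a^{b-1}f_a$. Then $\Delta_j$ is a nonzero Vandermonde determinant times $f_1\cdots f_j$, so its zeros are simple and lie outside $S_0$.

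Given $j<l$, replace the $l$-th column by another vector $\tilde f$ of the above kind, whose components do not vanish at the zeros of $f_1\cdots f_N$. The minor $\Delta_j$ is unchanged. At a zero $s$ of $f_a$ with $a\leq j$, the value $\Delta_l(s)$ is a nonzero Vandermonde determinant times $\pm\tilde f_a(s)\prod_{c\leq l,\,c\neq a}f_c(s)\neq0$. So $\Delta_j$ and $\Delta_l$ have no common zero. The claim follows.

{\it The case $k>0$, with poles.} Take $P^1$ in $\mathcal M$ with the same $K$ as $P^0$ and with generic $v_i,v_i'$. Consider $P=P^0+\lambda P^1$ for small $\lambda\neq0$. Away from $S_0$, the zeros of the $\Theta_j$ are close to those for $P^0$, so they are simple and distinct. Let $s\in S_0$, and let $v\,{}^tv'$ be the residue of $\hat P^1$ at $s$. Let $Y_j$ be the inverse of the leading $j\times j$ block of $\hat P^0(s)$, extended by zeros, and put $Y_0=0$. By the formula for the determinant of a rank one perturbation, $\Theta_j$ has exactly one zero near $s$, namely
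\[
s-\lambda\,{}^tv'Y_jv+O(\lambda^2)\qquad(0\leq j\leq N).
\]
The $Y_j$ have different ranks, so these zeros are distinct for generic $v,v'$. There are finitely many $s$ modulo $Q^{\Z}$. Hence $P$ is simple.

{\it Return to $\Omega$.} Simple matrices are therefore dense in $\mathcal M$. Take a simple $P$ close to $P_*$. It is admissible, for parameters close to those of $P_*$. The relation \eqref{fuchs} holds modulo $q^{\Z}$ by Abel's theorem, and hence exactly by continuity.

Let $n=\one_1+\dots+\one_i$ with $0\leq i\leq M$, and let $P_*=V_nW_n^{-1}$. Choose an analytic Jordan curve which separates $0$ and the inner points from $\infty$ and the outer points. Near this curve, $V_n^{-1}PW_n$ is holomorphic and close to $1$. Such a matrix factors as $R_\infty R_0^{-1}$, where $R_0$ and $R_\infty$ are holomorphic and close to $1$ inside and outside the curve respectively \cite{CG}. Multiplying both on the right by a constant matrix close to $1$, we make $R_0(0)$ upper triangular and $R_\infty(\infty)$ lower unitriangular.

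Then $V_nR_\infty$ and $W_nR_0$ extend to an $n$-factorization of $P$. By the proof of Proposition \ref{RH} (i), including \eqref{simil}, these $M+1$ factorizations give a matrix \eqref{lax} whose connection matrix is $P$. It is close to the chosen point, so it lies in $\Omega$.
\end{proof}

\begin{thm}\label{main}
Let $N\geq2$, and let $M_-,M_+\geq0$ be arbitrary with $M=M_-+M_+\geq1$.

(i) For almost every initial value $(d_j,u_{j,i})$, the solution of $\PP$ exists on $\Z^M$ and there is a set of constants such that
\begin{equation}\label{solution}
u_{j,i}(n)^{\varepsilon_i}=\frac{\chi_j(n+\one_i)}{\chi_j(n)}\,
\frac{\tau_{j-1}(n+\one_i)\,\tau_j(n)}{\tau_{j-1}(n)\,\tau_j(n+\one_i)}
\end{equation}
for all $n\in\Z^M$, $1\leq j\leq N$ and $1\leq i\leq M$. Here $\chi_j$ is the monomial \eqref{chi}, and the series \eqref{tau} all converge absolutely and are nonzero. More precisely, \eqref{solution} holds for every solution whose initial value lies in the open set of Proposition \ref{generic}.

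(ii) Suppose that $N$ divides $M_+-M_-$. For all parameters satisfying \eqref{nonres}, \eqref{moduli} and every set of constants for which no $\tau_j(n)$ vanishes, \eqref{solution} is a solution of $\PP$. For almost all parameters and constants, no $\tau_j(n)$ vanishes.
\end{thm}

\begin{proof}
Part (i) follows from Remark \ref{exist}, Propositions \ref{generic}, \ref{RH}, \ref{gauss} and \ref{conv}, and Theorem \ref{fact}. The first statement of (ii) follows from Proposition \ref{free}, Theorem \ref{fact} and Proposition \ref{RH} (i).

For the last statement, multiply $\hat\kappa_c$ and $\hat\delta_c$ by $\lambda^c$, where $0<|\lambda|\leq1$. This preserves \eqref{fuchs}, \eqref{order} and \eqref{balance}, and multiplies $w(s_{j,r}q^l)$ by $\lambda^{|l|}$. The exponent $m_{j,r}$ of $\xi_{j,r}$ in $Z_\beta(F)$ is the number of points $s_{j,r}q^l\in F$ with $l\geq1$, minus the number with $l\leq0$.

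Among the sets $F$ with given exponents, exactly one has the lowest power of $\lambda$. On each spiral it consists of the points with $1\leq l\leq m_{j,r}$ or $m_{j,r}<l\leq0$. Its term is not zero. So the holomorphic function $\tau_j(n)$ does not vanish identically on any component of the space of parameters and constants. Since there are countably many pairs $(j,n)$, the statement follows.
\end{proof}

\begin{rem}
In case (ii) there are $\sum_{j=1}^{N-1}(2M_j-1)=(N-1)(M-1)$ independent constants. This is the dimension of the space of initial values with given parameters. If $N\nmid k$, the constants are not independent. They are obtained from the matrix of theta functions $P$: the $s_{j,r}$ are zeros of its principal minors, and the $\xi_{j,r}$ are given by residues of $(U_+)_{j,j+1}$. We do not give a closed form for the relations among them.
\end{rem}

\begin{rem}
Part (ii) applies to the system $\mathcal P_{N+1,(M,M)}$ of \cite{P2} without any specialization of the parameters. Special solutions, such as the hypergeometric ones of \cite{P2}, may lie in the null set excluded in (i), and we do not claim that \eqref{tau} reduces to $\mathcal F_{N,M-1}$ term by term. The last step in the proof of Proposition \ref{generic} shows that $W_n(0)$ depends continuously on $P$. Hence every solution satisfying \eqref{nonres} is a pointwise limit of solutions \eqref{solution}.
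\end{rem}

\begin{rem}
The part of $F$ on one spiral is a Maya diagram, so \eqref{tau} is a sum over tuples of charged partitions. The expansion of a Fredholm determinant into Cauchy determinants indexed by such tuples is the method of \cite{GL,Ga}.

Let $M_+=M_-$. The series of \cite{JNS,Na} use $M_+-1$ groups of $N$ partitions and are expanded in ratios of the times. The series \eqref{tau} uses $N-1$ groups of $M_+$ partitions and is expanded in ratios of the exponents. This exchange is known as fiber--base duality, and it parallels the duality between $\mathcal F_{N,M}$ and $\mathcal F_{M,N}$ in \cite{P1}. We expect that in this case \eqref{tau} agrees, up to normalization, with Nagoya's series with $N$ and $M_+$ exchanged. We have neither proved nor used this.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Bi} G.~D.~Birkhoff, The generalized Riemann problem for linear differential equations and the allied problems for linear difference and $q$-difference equations, Proc. Amer. Acad. Arts Sci. {\bf 49} (1913), 521--568.
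\bibitem{Bo} A.~Borodin, Riemann--Hilbert problem and the discrete Bessel kernel, Int. Math. Res. Not. (2000), 467--494.
\bibitem{CG} K.~Clancey and I.~Gohberg, {\it Factorization of Matrix Functions and Singular Integral Operators}, Birkh\"auser, 1981.
\bibitem{DJKM} E.~Date, M.~Jimbo, M.~Kashiwara and T.~Miwa, Transformation groups for soliton equations III, J. Phys. Soc. Japan {\bf 50} (1981), 3806--3812.
\bibitem{DR} H.~Desiraju and P.~Roffelsen, A tau function for $q$-Painlev\'e VI as a Fredholm determinant, arXiv:2608.03345.
\bibitem{Ga} P.~Gavrylenko, Riemann--Hilbert problems, Fredholm determinants, explicit combinatorial expansions, and connection formulas for the general $q$-Painlev\'e III$_3$ tau functions, arXiv:2501.01419.
\bibitem{GL} P.~Gavrylenko and O.~Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, arXiv:1608.00958.
\bibitem{JNS} M.~Jimbo, H.~Nagoya and H.~Sakai, CFT approach to the $q$-Painlev\'e VI equation, J. Integrable Syst. {\bf 2} (2017), xyx009.
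\bibitem{JS} M.~Jimbo and H.~Sakai, A $q$-analog of the sixth Painlev\'e equation, Lett. Math. Phys. {\bf 38} (1996), 145--154.
\bibitem{JR} N.~Joshi and P.~Roffelsen, On the Riemann--Hilbert problem for a $q$-difference Painlev\'e equation, arXiv:1911.05854.
\bibitem{KNY} K.~Kajiwara, M.~Noumi and Y.~Yamada, $q$-Painlev\'e systems arising from $q$-KP hierarchy, Lett. Math. Phys. {\bf 62} (2002), 259--268.
\bibitem{Na} H.~Nagoya, On $q$-isomonodromic deformations and $q$-Nekrasov functions, SIGMA {\bf 17} (2021), 050.
\bibitem{P1} K.~Park, A certain generalization of $q$-hypergeometric functions and their related monodromy preserving deformation, arXiv:1804.08921.
\bibitem{P2} K.~Park, A certain generalization of $q$-hypergeometric functions and their related monodromy preserving deformation II, arXiv:2005.04992.
\bibitem{Ro} P.~Roffelsen, On $q$-Painlev\'e VI and the geometry of Segre surfaces, Nonlinearity {\bf 37} (2024).
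\bibitem{Sa} H.~Sakai, A $q$-analog of the Garnier system, Funkcial. Ekvac. {\bf 48} (2005), 273--297.
\bibitem{Su} T.~Suzuki, A $q$-analogue of the Drinfeld--Sokolov hierarchy of type $A$ and $q$-Painlev\'e system, arXiv:1105.4240.
\end{thebibliography}
\end{document}
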